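\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all,cmtip]{xy}

\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\tee}{\mathfrak t}
\newcommand{\uno}{\mathbf 1}
\newcommand{\due}{\mathbf 2}
\newcommand{\tre}{\mathbf 3}
\newcommand{\Dia}{\mathbf{Dia}}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\fd}{\mathbf{fdCat}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hfs}{\textsc{hfs}}
\newcommand{\dfs}{\textsc{dfs}}
\newcommand{\dtth}{\textsc{dtth}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\rk}{rk}

\newtheoremstyle{named}{}{}{}{}{\bfseries}{:}{.4em}
 {\thmname{#1} \thmnumber{#2}\thmnote{ {\normalfont\scshape[#3]}}}
\theoremstyle{named}
\newtheorem{theorem}{Theorem}[section]
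\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\title{Lifting factorization systems on (unstable) derivators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Factorization system, strong derivator, normal torsion theory, $t$-structure, aperiodic category}

\begin{document}

\begin{abstract}
Loregian and Virili proved that the $t$-structures on the base of a stable derivator, defined on finite directed categories, classify its normal torsion theories. We remove the stability hypothesis and enlarge the domain. Let $\Dia$ be a category of diagrams containing the finite directed categories. We show that factorization systems extend uniquely from the base of every strong derivator of type $\Dia$ if and only if $\Dia$ contains an infinite discrete category or consists of aperiodic categories. Thus the extension theorem holds on all small categories and fails on finite categories. We deduce a classification of normal torsion theories on pointed derivators, which contains both the abelian and the stable case. Finally, we show that the original correspondence is false for stable derivators on finite EI categories.
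\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A torsion theory can be described by a pair of classes of objects or by a pair of classes of morphisms. The second description goes back to Cassidy, H\'ebert and Kelly \cite{CHK}. In the form given by Rosick\'y and Tholen \cite{RT}, it identifies the torsion pairs in an abelian category, and in suitable homological categories, with the \emph{normal torsion theories}. These are the factorization systems $(\E,\M)$ whose two classes have the 3-for-2 property and satisfy an exactness condition. Fiorenza and Loregian \cite{FL} showed that in a stable $\infty$-category the normal torsion theories are the $t$-structures.

Loregian and Virili \cite{LV} carried this result to triangulated categories and to derivators. They introduced \emph{derivator factorization systems} (\dfs s), and proved that on a stable derivator $\D$, defined on the 2-category $\fd$ of finite directed categories, the normal derivator torsion theories correspond to the $t$-structures on $\D(\uno)$ \cite[Thm.~II]{LV}. The main step is an extension theorem: every triangulated factorization system on $\D(\uno)$ comes from a unique \dfs\ \cite[Thm.~4.5, Cor.~4.6]{LV}. Its proof is an induction on the length of a category by means of distinguished triangles, so it uses both hypotheses on $\D$.

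Saor\'in, \v S\v tov\'i\v cek and Virili later proved that $t$-structures lift to diagrams of every shape, for a strong stable derivator defined on all small categories \cite[Thm.~A]{SSV}. Their theorem concerns $t$-structures only, and it still relies on stability. Without stability, Loregian \cite{Lor} studied reflections and factorization systems that are given on the whole derivator.

We study the extension problem for arbitrary factorization systems, arbitrary strong derivators and varying domain. The first task is to say what a factorization system on the base should be when there are no triangles. In \S\ref{sec:hfs} we define a \emph{homotopy factorization system} (\hfs) on $\D(\uno)$ by closure and cancellation properties, with no orthogonality axiom. These are the usual factorization systems when $\D$ is represented, and the triangulated ones when $\D$ is stable.

Call a category \emph{aperiodic} if each of its endomorphisms $w$ satisfies $w^N=w^{N+1}$ for some $N$. Our main result is the following.

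\begin{quote}
\textbf{Theorem I:} Let $\Dia$ be a category of diagrams containing $\fd$. The following are equivalent:
\begin{enumerate}
\item for every strong derivator $\D$ of type $\Dia$, restriction to the base is a bijection
\[
\{\text{\dfs s on }\D\}\longrightarrow\{\text{\hfs s on }\D(\uno)\};
\]
\item $\Dia$ contains an infinite discrete category, or every category in $\Dia$ is aperiodic.
\end{enumerate}
\end{quote}

In particular (1) holds for all small categories and for $\fd$, but not for the finite categories, which lie between them. We prove (1) for a slightly larger class of domains, which we call \emph{admissible} (Def.~\ref{admissible}). It also includes posets and finite posets.

In \S\ref{sec:rosetta} we define \emph{torsion pairs} in the base of a pointed derivator. We call such a derivator \emph{homological} if its exact sequences are stable under pullback and satisfy the short five lemma. Examples are the stable derivators, those represented by bicomplete semi-abelian categories, and the derivator of connective spectra.

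\begin{quote}
\textbf{Theorem II:} Let $\D$ be a pointed strong derivator of admissible type. The assignment $(\mathbb E,\mathbb M)\mapsto(0/\mathbb E(\uno),\mathbb M(\uno)/0)$ is an injection
\[
\left\{\begin{smallmatrix}\text{normal derivator}\\ \text{torsion theories on }\D\end{smallmatrix}\right\}
\longrightarrow
\left\{\begin{smallmatrix}\text{torsion pairs}\\ \text{in }\D(\uno)\end{smallmatrix}\right\},
\]
whose image is described by a condition in $\D(\uno)$. It is bijective if $\D$ is homological.
\end{quote}

For stable $\D$ the torsion pairs are the $t$-structures. In that case we recover \cite[Thm.~II]{LV} when $\Dia=\fd$, and a consequence of \cite{LV,SSV} when $\Dia=\cat$. A restriction on the domain is needed even in the stable case. Recall that a category is \emph{EI} if all its endomorphisms are invertible.

\begin{quote}
\textbf{Theorem III:} There is a strong stable derivator on the finite EI categories whose base has a $t$-structure that is not induced by any normal derivator torsion theory.
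\end{quote}

The positive half of Theorem~I is proved in \S\ref{sec:lift}, by two methods. When countable coproducts are available, we build a factorization by successive homotopy pushouts. For an aperiodic shape we transfer the problem to a finite directed category. The counterexamples are in \S\ref{sec:fail}. The one for all finite categories is not stable, and we do not decide whether a stable one exists on that domain.

\medskip
\paragraph{\bf Notation and terminology.}
We write $\uno,\due,\tre$ for the ordinals with one, two and three elements, $\square=\due\times\due$, and $\ulcorner\subset\square$ for the span. The functor to $\uno$ is denoted by $\pt$.

A \emph{category of diagrams} is a full replete sub-2-category $\Dia\subseteq\cat$ that contains the finite posets and is closed under finite coproducts, pullbacks, opposites and slices. It must also contain the total category of every Grothendieck fibration whose base and fibers it contains. It is then closed under opfibrations in the same sense, and under sieves and cosieves, which are fibers of functors to $\due$.

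For derivators we refer to \cite{Groth}. We read (Der1) as saying that $\D$ turns every coproduct lying in $\Dia$, finite or not, into a product (see Remark~\ref{der1}). Axiom (Der2) says that isomorphisms are detected pointwise. A derivator is \emph{strong} if each functor $\D(\due\times I)\to\D(I)^\due$ is full and essentially surjective. We use the following facts from \cite{Groth} without comment.
\begin{itemize}
\item $\D^I=\D(I\times-)$ is a derivator, and its Kan extensions are computed pointwise in $I$.
\item Left Kan extensions along opfibrations, and right Kan extensions along fibrations, commute with base change. In particular they are computed on the fibers.
\item (Co)cartesian squares obey the usual pasting and cancellation laws. A square with an invertible side is (co)cartesian if the opposite side is invertible, and pushouts and pullbacks of isomorphisms are isomorphisms.
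\end{itemize}

\section{Homotopy factorization systems}\label{sec:hfs}

\begin{setting}
Throughout \S\S\ref{sec:hfs}--\ref{sec:rosetta}, $\D$ is a strong derivator of type $\Dia$. Every $\D^I$ is again strong, so whatever we prove about $\D(\uno)$ applies to $\D(I)$.
\end{setting}

By fullness and (Der2), an object of $\D(\due)$ is determined up to isomorphism by its underlying morphism. Moreover, a composable pair $A\to B\to C$ lifts to $\D(\tre)$. Indeed, lift $A\to B$ to $X\in\D(\due)$, lift the map $X\to\pt^*C$ adjunct to $B\to C$ to a coherent square, and restrict.

\subsection{Homotopy pushouts}
A square in $\D(\uno)$ is a \emph{homotopy pushout} if it is isomorphic to the underlying diagram of a cocartesian object of $\D(\square)$. The functors $u^*$ preserve such squares. The next lemma is folklore. We prove it because our form of strongness mentions only $\due$.

\begin{lemma}\label{hpo}\leavevmode
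\begin{enumerate}
\item Every span has a homotopy pushout, unique up to an isomorphism that is the identity on the span. It is a weak pushout.
\item The pasting of two homotopy pushouts is a homotopy pushout.
\item For $a\colon A\to B$ and $h\colon C\to A$, the following is a homotopy pushout:
\[
\xymatrix{C\sqcup A\ar[r]^{\id\sqcup a}\ar[d]_{(h,\id)}&C\sqcup B\ar[d]^{(ah,\id)}\\ A\ar[r]_a&B.}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Extend a coherent span $C\leftarrow A\to B$ to a square by a terminal object. The result is a coherent arrow $X\to0_*C$ in $\D^\due$, where $X$ lifts $A\to B$. Maps $X\to0_*C$ correspond bijectively to maps $A\to C$. Using strongness twice, we see that $\D(\ulcorner)\to\D(\uno)^\ulcorner$ is full and essentially surjective. This gives existence and, with (Der2), uniqueness. Fullness for maps to constant spans gives the weak universal property.

(2) Given $A'\leftarrow A\to B\to C$, lift the composable pair to $X\in\D(\tre)$, and lift $X\to0_*A'$ to $\D(\due\times\tre)$. Restrict to the four given vertices and take the left Kan extension back to $\due\times\tre$. Both squares and their composite are cocartesian. Now use the uniqueness in (1) twice.

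(3) Form the homotopy pushout $P$. The square with sides $a$, $\id\sqcup a$ and the coproduct inclusions is a coproduct of two homotopy pushouts, hence is one. By pasting, $B\to P$ is a homotopy pushout of $\id_A$, so it is invertible. Commutativity then determines the other maps.
\end{proof}

\subsection{Cancellation and coherent orthogonality}

\begin{definition}[homotopy factorization system]
A pair $(\E,\M)$ of classes of morphisms of $\D(\uno)$ is an \hfs\ if:
\begin{enumerate}[label=\textsc{hf}\arabic*.]
\item $\E$ and $\M$ are closed under composition, and $\E\cap\M$ is the class of isomorphisms;
\item $gf,f\in\E$ implies $g\in\E$, and $gf,g\in\M$ implies $f\in\M$;
\item $\E$ is stable under homotopy pushouts;
\item every morphism is of the form $me$ with $e\in\E$ and $m\in\M$.
\end{enumerate}
\end{definition}

For $X,Y\in\D(\due)$, let $\eta_X\colon X\to\pt^*X_1$ be the unit and $\psi_Y\colon\pt^*Y_0\to Y$ the counit. Following \cite[Def.~3.8]{LV}, $X$ is \emph{coherently orthogonal} to $Y$, written $X\perp Y$, if
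\[
\varphi_{X,Y}\colon\Hom(X_1,Y_0)\to\Hom(X,Y),\qquad d\mapsto\psi_Y\circ\pt^*d\circ\eta_X
\]
is bijective. By adjunction, this is equivalent to the bijectivity of $\Hom(\eta_X,Y)$, and also to that of $\Hom(X,\psi_Y)$. We regard $\perp$ as a relation between morphisms of $\D(\uno)$ as well. The following lemma is a variant of \cite[Lemmas 3.19, 3.20]{LV}.

\begin{lemma}\label{orth-cancel}
Let $\E,\M$ be closed under isomorphism of arrows. Assume $\E\perp\M$ and \textsc{hf}4. Then $\E={}^\perp\M$ and $\M=\E^\perp$, the pair is a weak factorization system on $\D(\uno)$, and \textsc{hf}1 and \textsc{hf}2 hold.
\end{lemma}
\begin{proof}
Put $\E'={}^\perp\M\supseteq\E$ and $\M'=(\E')^\perp\supseteq\M$. A retraction of arrows lifts to two maps in $\D(\due)$ with invertible composite, so $\E'$ and $\M'$ are closed under retracts. By fullness, $\E'$ has the ordinary lifting property against $\M'$. Thus $(\E',\M')$ is a weak factorization system, and in particular it satisfies \textsc{hf}1.

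Let $f,gf\in\E'$, and lift the pair to $Z\in\D(\tre)$, with edges $Z_{01}\to Z_{02}\to Z_{12}$. A lifting problem of $g$ against $m\in\M'$ comes from a map $\phi\colon Z_{12}\to Y$, where $Y$ lifts $m$. The restriction of $\phi$ to $Z_{02}$ is $\varphi(d)$ for some $d\colon Z_2\to Y_0$, and then $md=\phi_1$. Its restriction to $Z_{01}$ is $\varphi(dg)$. This restriction is also $\varphi(\phi_0)$, since $Z_{01}\to Z_{12}$ is the composite $Z_{01}\to\pt^*Z_1\to Z_{12}$. Hence $dg=\phi_0$. So $d$ solves the lifting problem and $g\in\E'$. The other half of \textsc{hf}2 is dual.

Finally, if $f\in\E'$ factors as $me$ with $e\in\E$ and $m\in\M$, then $m\in\E'\cap\M'$ is invertible. So $\E'=\E$, and dually $\M'=\M$.
\end{proof}

For the converse we adapt the codiagonal argument of \cite[Prop.~2.3]{RT}, which rests on an observation of Ringel.

\begin{lemma}\label{cancel-orth}
Every \hfs\ satisfies $\E\perp\M$.
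\end{lemma}
\begin{proof}
Let $\mathcal W$ be the class of maps $w$ in $\D(\due)$ with $w_0\in\E$ and $w_1$ invertible. It is stable under composition and homotopy pushouts, and $w'w,w\in\mathcal W$ implies $w'\in\mathcal W$. By \textsc{hf}4 and strongness, every object of $\D(\due)$ has a $\mathcal W$-map to an object lying in $\M$. A $\mathcal W$-map $w$ between two objects in $\M$ is invertible, because $w_0\in\E\cap\M$.

Let $w\colon X\to X'$ be in $\mathcal W$ and let $Y$ be in $\M$. We claim that $\Hom(w,Y)$ is bijective. Given $X\to Y$, push $w$ out to $Y\to P$, and choose a $\mathcal W$-map $P\to Y'$ with $Y'$ in $\M$. The composite $Y\to Y'$ is invertible, so $X\to Y$ extends along $w$.

Now let $h_1w=h_2w$, and let $j_1,j_2\colon X'\to Q$ be the legs of the homotopy pushout of $w$ with itself. There are maps $h\colon Q\to Y$ and $\nabla\colon Q\to X'$ with $hj_i=h_i$ and $\nabla j_i=\id$. Since $j_1\in\mathcal W$, we have $\nabla\in\mathcal W$. By the first part $h$ factors through $\nabla$, so $h_1=h_2$.

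This proves the claim. If $X$ lies in $\E$, it applies to $w=\eta_X$.
\end{proof}

The conclusions of Lemma~\ref{orth-cancel} therefore hold for every \hfs. In particular both classes are closed under retracts, and $\E$ is closed under coproducts.

\begin{corollary}
If $\D$ is represented, the \hfs s are the orthogonal factorization systems. If $\D$ is stable, they are the triangulated factorization systems of \cite{LV}.
\end{corollary}
\begin{proof}
In the represented case $\perp$ is the usual orthogonality. In the stable case, by \cite[Def.~1.12, Lemma 3.10]{LV}, a triangulated factorization system is a pair with $\E={}^\perp\M$, $\M=\E^\perp$, $\Sigma\E\subseteq\E$ and \textsc{hf}4. Such a pair satisfies \textsc{hf}3 by \cite[Prop.~1.14]{LV}, so it is an \hfs\ by Lemma~\ref{orth-cancel}.

Conversely, take an \hfs\ and $e\colon A\to B$ in $\E$, with cone $C$. Then $0\to C$ is in $\E$ by \textsc{hf}3, and $C\to0$ is in $\E$ by \textsc{hf}2. Its homotopy pushout along $C\to\Sigma A$ is isomorphic to $\Sigma e$, so $\Sigma e\in\E$.
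\end{proof}

\subsection{Restriction to the base}
A \dfs\ \cite[Def.~3.18]{LV} is a pair of full sub-prederivators $\mathbb E,\mathbb M\subseteq\D^\due$ satisfying two conditions for every $I$. The classes $\mathbb E(I)$ and $\mathbb M(I)$ are each other's coherent orthogonal in $\D^I$. Every coherent arrow is isomorphic to $Z_{02}$ for some $Z\in\D^\tre(I)$ with $Z_{01}\in\mathbb E(I)$ and $Z_{12}\in\mathbb M(I)$.

For classes $\E,\M$ of morphisms of $\D(\uno)$, we write $\E_I,\M_I$ for the classes of morphisms of $\D(I)$ that belong to them pointwise.

\begin{proposition}\label{restrict}
The restriction $(\E,\M)$ of a \dfs\ to $\D(\uno)$ is an \hfs, and the classes of the \dfs\ at level $I$ are $\E_I$ and $\M_I$. An \hfs\ extends to a \dfs\ if and only if $(\E_I,\M_I)$ satisfies \textsc{hf}4 for every $I\in\Dia$.
\end{proposition}
\begin{proof}
Lemma~\ref{orth-cancel} gives \textsc{hf}1 and \textsc{hf}2. The classes at level $I$ are contained in $\E_I$ and $\M_I$. Conversely, factor $f\in\E_I$ as $me$ using the \dfs. Each $m_i$ lies in $\E\cap\M$, so $m$ is invertible and $f$ lies in $\mathbb E(I)$. The case of $\M_I$ is dual.

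If $X\in\mathbb E(I)$ and $Y\in\mathbb M(\uno)$, then $\Hom(\pt_!X,\psi_Y)\cong\Hom(X,\psi_{\pt^*Y})$ is bijective. Hence $\pt_!X\in\mathbb E(\uno)$. Now let $Q\in\D(\square)$ be cocartesian, with $Q_{00}\to Q_{10}$ in $\E$. Restrict it along
\[
\due\times\square\to\square,\qquad(t,x,y)\mapsto(\min(t,x),y).
\]
The result is a cocartesian square in $\D^\due$, as one checks at $t=0,1$. Its span consists of two identities and $Q_{00}\to Q_{10}$, so it belongs to $\mathbb E(\ulcorner)$. Its last vertex $Q_{01}\to Q_{11}$ is therefore in $\E$. This is \textsc{hf}3.

For any \hfs, the pair $(\E_I,\M_I)$ satisfies \textsc{hf}1--\textsc{hf}3. If it also satisfies \textsc{hf}4, its classes are each other's coherent orthogonal by Lemmas \ref{cancel-orth} and \ref{orth-cancel}. They are preserved by restrictions, and factorizations lift to $\D^\tre(I)$. So they form a \dfs.
\end{proof}

\section{Lifting factorizations}\label{sec:lift}

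In this section we fix an \hfs\ $(\E,\M)$ on $\D(\uno)$ and construct factorizations in $\D(I)$.

\subsection{The size of a category of diagrams}
For a morphism $m$ of $I$, the \emph{principal ideal} $\langle m\rangle$ is the set of all composites $umv$.

\begin{lemma}\label{size}
Let $I\in\Dia$. The hom-sets of $I$ and its set of principal ideals belong to $\Dia$ as discrete categories. Moreover, there is a set $\Lambda$ of objects of $I$, with $\Lambda\in\Dia$, such that every object is a retract of one in $\Lambda$.
\end{lemma}
\begin{proof}
Hom-sets are fibers of slice projections. Hence $\Dia$ contains the twisted arrow category $A$ of $I$, which is a discrete opfibration over $I^\op\times I$. There is an arrow $m\to n$ in $A$ exactly when $\langle n\rangle\subseteq\langle m\rangle$.

In $A\times A^\op$, the pairs $(m,n)$ with $\langle n\rangle\subseteq\langle m\rangle$ form a sieve, and those with the opposite inclusion form a cosieve. Their intersection $B$ is in $\Dia$, and it has one connected component for each principal ideal. Choosing an object in each component gives an idempotent endofunctor of $B$. Its equalizer with the identity is a pullback in $\Dia$, and it is the discrete category of principal ideals.

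For $\Lambda$, choose one object for each ideal of the form $\langle\id_i\rangle$.
\end{proof}

\subsection{Telescopes}
For $S\in\D(\uno)$ and $A\in\Dia$, put $A\otimes S=\hocolim_A\pt^*S$. This is functorial in $A$. Call $A$ \emph{contractible} if $A\otimes S\to S$ is invertible for all $S$. By adjunction, it is equivalent to ask that $S\to\pt_*\pt^*S$ be invertible for all $S$. Categories with an initial or a terminal object are contractible.

For $u\colon A\to B$, the pointwise formulas for $u_*\pt^*S$ and $u_!\pt^*S$ give the usual cofinality criteria:
\begin{enumerate}[label=(\textsc{c}\arabic*)]
\item if every $(b/u)$ is contractible, then $\hocolim_Au^*X\to\hocolim_BX$ is invertible for all $X\in\D(B)$;
\item if every $(u/b)$ is contractible, then $A\otimes S\to B\otimes S$ is invertible.
\end{enumerate}
Removing one end at a time, we see that nonempty finite zigzags are contractible.

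\begin{lemma}\label{ray}
Suppose that $\Dia$ contains an infinite discrete category. Then the poset $L=\{z_0>z_1<z_2>z_3<\cdots\}$ is in $\Dia$ and is contractible.
\end{lemma}
\begin{proof}
Let $s$ be the successor map of $\mathbb N$. Then $L$ is the category of elements of the span of sets
\begin{equation}\label{span}
\mathbb N\xleftarrow{(\id,s)}\mathbb N\sqcup\mathbb N\xrightarrow{(\id,\id)}\mathbb N,
\end{equation}
so $L\in\Dia$. Let $h(n)$ be the least odd integer $\ge n$. The map $z_n\mapsto h(n)$ is monotone. Put $P=\{(z_n,z_k):k\le h(n)\}\subseteq L\times L$. The first projection $P\to L$ is an opfibration whose fibers are finite zigzags. So $P\in\Dia$, and $P\otimes S\to L\otimes S$ is invertible.

The two sections $z\mapsto(z,z)$ and $z\mapsto(z,z_0)$ therefore induce the same map. Composing with the second projection shows that $L\otimes S\to S\xrightarrow{z_0}L\otimes S$ is the identity. The other composite is clearly the identity.
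\end{proof}

Under the same hypothesis each $\D(I)$ has countable coproducts, computed pointwise. Given a sequence $j_n\colon Z_n\to Z_{n+1}$, put $A=\coprod_nZ_n$ and let $j\colon A\to A$ be induced by the $j_n$. The \emph{telescope} $T$ is the homotopy pushout of $(\id,j),(\id,\id)\colon A\sqcup A\to A$. Its two legs agree. Their components $t_n\colon Z_n\to T$ make $T$ a weak colimit of the sequence.

\begin{lemma}\label{telescope}
Suppose that $j_n=\sigma_{n+1}p_n$, where $p_n\colon Z_n\to S$ and $\sigma_{n+1}\colon S\to Z_{n+1}$ satisfy $p_{n+1}\sigma_{n+1}=\id_S$ for all $n\ge0$. Then $t_1\sigma_1\colon S\to T$ is invertible.
\end{lemma}
\begin{proof}
Put $B=\coprod_{\mathbb N}S$. Let $a\colon A\to B$ be $\coprod p_n$, and let $b\colon B\to A$ be $\sigma_{n+1}$ on the $n$-th summand. Then $j=ba$, and $ab$ is the shift of $B$.

Write $(\id,ba)=(\id,b)\circ(\id\sqcup a)$. By Lemma~\ref{hpo}(2,3), $T$ is the homotopy pushout of
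\[
A\xleftarrow{(\id,b)}A\sqcup B\xrightarrow{(a,\id)}B,
\]
with legs $t=(t_n)$ and $tb$. By symmetry, $T$ is also the homotopy pushout of $(\id,ab),(\id,\id)\colon B\sqcup B\to B$, with leg $tb$.

This last span underlies $v_!\pt^*S$, where $v\colon L\to\ulcorner$ is the discrete opfibration given by \eqref{span}. Hence $T\cong L\otimes S$, and $t_1\sigma_1$ corresponds to the map induced by the vertex $z_0$. It is invertible by Lemma~\ref{ray}.
\end{proof}

\subsection{Lifting by successive pushouts}
The following construction is modelled on the small object argument. Lemma~\ref{telescope} takes the place of a smallness hypothesis.

\begin{proposition}\label{lift}
The pair $(\E_I,\M_I)$ satisfies \textsc{hf}4 if $I$ is finite directed, or if $\Dia$ contains an infinite discrete category.
\end{proposition}
\begin{proof}
Let $u\colon\Lambda\to I$ be the inclusion of the discrete category of Lemma~\ref{size}. If $I$ is finite directed, $\Lambda$ consists of all the objects. We have $\D(\Lambda)\simeq\D(\uno)^\Lambda$ and $(u_!S)_i=\coprod_{\lambda\to i}S_\lambda$. Hence $(\E_\Lambda,\M_\Lambda)$ is an \hfs, and $u_!\E_\Lambda\subseteq\E_I$.

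Given $f\colon X\to Y$ in $\D(I)$, factor $u^*f$ as $u^*X\xrightarrow{p_0}S\xrightarrow{m}u^*Y$. Starting from $Z_0=X$ and $g_0=f$, we construct maps $g_n\colon Z_n\to Y$ and $p_n\colon u^*Z_n\to S$ with $p_n\in\E_\Lambda$ and $u^*g_n=mp_n$. Form the homotopy pushout
\[
\xymatrix{u_!u^*Z_n\ar[r]^-{u_!p_n}\ar[d]_{\epsilon}&u_!S\ar[d]\\ Z_n\ar[r]_{j_n}&Z_{n+1},}
\]
and let $\sigma_{n+1}\colon S\to u^*Z_{n+1}$ be adjunct to the right-hand map. Then $j_n\in\E_I$ and $u^*j_n=\sigma_{n+1}p_n$. So $\sigma_{n+1}\in\E_\Lambda$ by \textsc{hf}2.

The weak universal property gives $g_{n+1}$ with $g_{n+1}j_n=g_n$ and $u^*g_{n+1}\circ\sigma_{n+1}=m$. Factor $u^*g_{n+1}=m'p'$. The map $p'\sigma_{n+1}$ lies in $\E_\Lambda$. It also lies in $\M_\Lambda$, since $m'p'\sigma_{n+1}=m$. So it is invertible, and we put $p_{n+1}=(p'\sigma_{n+1})^{-1}p'$. Then $mp_{n+1}=u^*g_{n+1}$ and $p_{n+1}\sigma_{n+1}=\id$.

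Suppose first that $I$ is finite directed. The \emph{height} of $i$ is the maximal length of a chain of non-identity arrows ending at $i$. We claim that $(p_n)_i$ is invertible if $i$ has height $<n$. This is vacuous for $n=0$. Assume it for $n$, and let $i$ have height $\le n$. Then $(u_!p_n)_i$ is the coproduct of an isomorphism with the summand $(p_n)_i$ indexed by $\id_i$, and $\epsilon_i$ is the identity on that summand. By Lemma~\ref{hpo}(3), $(\sigma_{n+1})_i$ is invertible, hence so is $(p_{n+1})_i$. This proves the claim. For large $n$, then, $X\to Z_n\to Y$ is the required factorization.

In the second case let $T$ be the telescope of the $Z_n$, and choose $g\colon T\to Y$ with $gt_n=g_n$ for all $n$. By Lemma~\ref{telescope}, $\theta=u^*t_1\circ\sigma_1$ is invertible. We have $f=gt_0$, with $u^*t_0=\theta p_0\in\E_\Lambda$ and $u^*g=m\theta^{-1}\in\M_\Lambda$. Every other component of $t_0$ or $g$ is a retract of a component at an object of $\Lambda$. Hence $t_0\in\E_I$ and $g\in\M_I$.
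\end{proof}

\subsection{Aperiodic shapes}
In this subsection we assume that $\fd\subseteq\Dia$, and that $I\in\Dia$ is aperiodic, with finite hom-sets and finitely many principal ideals. Aperiodicity enters only through the implication
\begin{equation}\label{stab}
r=wrw'\quad\Longrightarrow\quad r=wr=rw',
\end{equation}
which follows from $r=w^Nr(w')^N$ for large $N$.

Let $R$ be the Freyd completion of $I$. For monoids this is the Sch\"utzenberger category of \cite{CS}; see also \cite{Mary}. Its objects are the morphisms of $I$. A morphism $\phi\colon m\to n$ is given by a morphism $|\phi|$ of $I$ that can be written both as $nx$ and as $ym$. The composite of $\phi\colon m\to n$ and $\psi\colon n\to n'$, where $|\phi|=nx$ and $|\psi|=y'n$, is given by $y'nx$. The hom-sets of $R$ are finite, and $i\mapsto\id_i$ defines a functor $\iota\colon I\to R$.

List the distinct principal ideals as $\langle r_1\rangle,\dots,\langle r_n\rangle$, in such a way that $\langle r_k\rangle\subseteq\langle r_l\rangle$ implies $k\le l$. Put $\rk\phi=k$ if $\langle|\phi|\rangle=\langle r_k\rangle$. The rank of a composite is at most that of either factor, and a morphism to or from $r_k$ has rank at most $k$.

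\begin{lemma}\label{rank}\leavevmode
\begin{enumerate}
\item If $a\colon s\to r_k$ and $b\colon r_k\to t$ have rank $k$, so does $ba$.
\item A morphism of rank $k$ factors through $r_k$ in exactly one way.
\item The only endomorphism of $r_k$ of rank $k$ is the identity. Every object of $R$ is isomorphic to some $r_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $r=r_k$.

(1) Let $|a|=rx$ and $|b|=yr$. Since $r\in\langle rx\rangle\cap\langle yr\rangle$, \eqref{stab} gives $r=rxv=uyr$ for some $u,v$. Hence $r=u(yrx)v$.

(2) Let $|\phi|=d$, with $d=urv$ and $r=u'dv'$. By \eqref{stab}, $r=u'ur=rvv'$. So $rv=u'd$ and $ur=dv'$. These define morphisms to and from $r$ whose composite is $\phi$.

Now suppose $\phi=ba=b_1a_1$, where all four factors necessarily have rank $k$. Take $x,y,u,v$ as in (1), and write $|a_1|=rx_1$ and $|b_1|=y_1r$. Then $rx=uyrx=wrx_1$ with $w=uy_1$. Thus $r=wrx_1v$, so $r=wr$ by \eqref{stab}, and $rx=rx_1$. Hence $a=a_1$, and dually $b=b_1$.

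(3) The first assertion follows from (2) and $\phi\circ\id=\id\circ\phi$. For the second, use (2) to write $\id_s=ba$ through $r_k$, where $k=\rk\id_s$. Since $\id_s=b(ab)a$, the endomorphism $ab$ has rank $k$, so it is the identity.
\end{proof}

Thus $R$ behaves like a finite Reedy category. Sato \cite{Sato} proved that finite Reedy categories are $\infty$-categorical localizations of finite directed ones. We need a statement of this kind inside $\D$, and we prove it directly, with a different model.

Define words by $w_0=\emptyset$ and $w_k=w_{k-1}\,r_k\,w_{k-1}$. Let $J_k$ have as objects the positions in $w_k$, and let $qj$ be the letter in position $j$. For $j<j'$ put $J_k(j,j')=R(qj,qj')$. There are no other arrows except identities. Then $J_k$ is finite directed and $q\colon J_k\to R$ is a functor.

For $\phi\colon s\to t$ in $R$, let $F_k(\phi)$ be the category of factorizations $s\xrightarrow{a}qj\xrightarrow{b}t$ of $\phi$ with $j\in J_k$. Any category $F$ over $J_k$ has three full subcategories $F^-,F^0,F^+$. They lie over the first copy of $J_{k-1}$, the middle letter, and the second copy, respectively.

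\begin{lemma}\label{fact}
If $\rk\phi\le k$, then $F_k(\phi)$ is contractible.
\end{lemma}
\begin{proof}
We use induction on $k$, and write $F=F_k(\phi)$. If $\rk\phi=k$, then $F^\pm$ are empty and $F^0$ is a point by Lemma~\ref{rank}(2). This includes the case $k=1$.

Let $\rk\phi<k$. Let $F'\subseteq F$ be the full subcategory of those $x=(j,a,b)$ with $\rk b<k$. It contains $F^\pm$. For $x\in F'\setminus F^+$ we have $(x/F^+)\cong F_{k-1}(b)$, which is contractible. So is $F^+\cong F_{k-1}(\phi)$. By (\textsc{c}1), $F'$ is contractible.

If $x\in F\setminus F'$, then $x\in F^0$ and $\rk b=k$. So $\rk a<k$ by Lemma~\ref{rank}(1), and $(F'/x)=(F^-/x)\cong F_{k-1}(a)$ is contractible. Now (\textsc{c}2) shows that $F$ is contractible.
\end{proof}

Call $Z\in\D(J_k)$ \emph{level} if it inverts every arrow that $q$ sends to an identity.

\begin{lemma}\label{level}
Let $Z\in\D(J_k)$ be level, and let $qj=r_l$. Then the map $Z_j\to\hocolim_{(q/r_l)}Z$ given by the object $(j,\id)$ is invertible.
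\end{lemma}
\begin{proof}
Two positions with the same letter are joined by an arrow over the identity, so it suffices to treat one $j$ for each $l$. We use induction on $k$. Put $K=(q/r_l)$, and let $K'$ be the full subcategory of those $(j,b)$ with $\rk b<k$. For $x=(j,b)\in K'\setminus K^+$ we have $(x/K^+)\cong F_{k-1}(b)$. By Lemma~\ref{fact} and (\textsc{c}1), the map $\hocolim_{K^+}Z\to\hocolim_{K'}Z$ is invertible. If $l<k$, then $K'=K$, and we conclude by induction.

Let $l=k$. By Lemma~\ref{rank}(3), $K\setminus K'$ is the single object $x=(j,\id)$, with $j$ the middle position. No non-identity arrow leaves $x$, those entering it come from $K^-$, and $x$ is terminal in $K^-\cup\{x\}$. So there is a functor $K\to\ulcorner$ with fibers $K^-$, $K'\setminus K^-$ and $\{x\}$. Left Kan extension along it gives a homotopy pushout
\[
\xymatrix{\hocolim_{K^-}Z\ar[r]\ar[d]&\hocolim_{K'}Z\ar[d]\\ Z_j\ar[r]&\hocolim_KZ.}
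\]
The arrows over identities that join corresponding positions form a natural transformation between the inclusions of $K^-\cong K^+$ in $K'$. Since $Z$ inverts it, the top map is isomorphic to $\hocolim_{K^+}Z\to\hocolim_{K'}Z$. So the top map is invertible, and hence so is the bottom one.
\end{proof}

\begin{proposition}\label{aperiodic}
Under the hypotheses of this subsection, $(\E_I,\M_I)$ satisfies \textsc{hf}4.
\end{proposition}
\begin{proof}
Put $J=J_n$, and let $C=(q/\iota)$ be the comma category. The projection $\alpha\colon C\to J$ is a fibration. The projection $\beta\colon C\to I$ is an opfibration with finite directed fibers $(q/\iota i)$, so $C\in\Dia$. Consider the adjunction
\[
\Psi=\beta_!\alpha^*\colon\D(J)\rightleftarrows\D(I):\Phi=\alpha_*\beta^*.
\]
The pullback of $C$ along an arrow $\due\to J$ lying over an identity of $R$ is a product $\due\times(qj/\iota)$, on which $\beta$ factors through the second projection. By base change, every $\Phi X$ is level.

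Given $f\colon X\to Y$ in $\D(I)$, use Proposition~\ref{lift} to factor $\Phi f$ as $\Phi X\xrightarrow{e}Z\xrightarrow{m}\Phi Y$. For an arrow $j\to j'$ over an identity, \textsc{hf}2 shows that $Z_j\to Z_{j'}$ lies in $\E\cap\M$. So $Z$ is level too.

Let $i\in I$. By Lemma~\ref{rank}(3) there is an object $c=(j,i,b)$ of $C$ with $b$ invertible. By Lemma~\ref{level}, the natural map $W_j\to(\Psi W)_i$ given by $c$ is invertible for every level $W$. Hence $(\Psi e)_i\cong e_j\in\E$ and $(\Psi m)_i\cong m_j\in\M$.

The composite $(\Phi X)_j\to(\Psi\Phi X)_i\to X_i$ is the projection at $c$ from the homotopy limit of $X$ over $(qj/\iota)$. It is invertible, because $c$ is initial in that category. So the counit $\Psi\Phi\to\id$ is invertible, and $f\cong\Psi m\circ\Psi e$.
\end{proof}

\begin{definition}[admissible domain]\label{admissible}
A category of diagrams is \emph{admissible} in each of the following cases: it contains an infinite discrete category; it is contained in $\fd$; it contains $\fd$ and consists of aperiodic categories.
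\end{definition}

\begin{theorem}[the lifting theorem]\label{main}
If $\Dia$ is admissible, restriction is a bijection between the \dfs s on $\D$ and the \hfs s on $\D(\uno)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{restrict} we only need \textsc{hf}4 at every level. Proposition~\ref{lift} covers the first two cases. In the third we may assume that $\Dia$ has no infinite discrete category. Lemma~\ref{size} then provides the finiteness hypotheses of Proposition~\ref{aperiodic}.
\end{proof}

\section{The Rosetta stone for pointed derivators}\label{sec:rosetta}

In this section $\D$ is also pointed. An \emph{exact sequence} $A\to B\to C$ is a bicartesian object of $\D(\square)$ whose remaining vertex is zero. A morphism $B\to C$ arising in this way is a \emph{deflation}.

\subsection{Torsion pairs}

\begin{definition}[torsion pair]
A \emph{torsion pair} is a pair $\tee=(\cU,\cV)$ of full replete subcategories of $\D(\uno)$ such that:
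\begin{enumerate}[label=\textsc{tp}\arabic*.]
\item $\Hom(U,V)=0=\Hom(\Sigma U,V)$ for all $U\in\cU$ and $V\in\cV$;
\item every $X$ fits in an exact sequence $U_X\to X\xrightarrow{\rho_X}V_X$ with $U_X\in\cU$ and $V_X\in\cV$.
\end{enumerate}
Let $\E_\tee$ be the class of maps inverted by $\Hom(-,V)$ for all $V\in\cV$. Let $\M_\tee$ be the class of maps inverted by $\Hom(U,-)$ for all $U\in\cU$.
\end{definition}

The definition is self-dual, since $\Sigma\dashv\Omega$. Both $\E_\tee$ and $\M_\tee$ have the 3-for-2 property.

\begin{lemma}\label{tp}
For a torsion pair $\tee$, the following statements and their duals hold.
\begin{enumerate}
\item Every homotopy pushout of a map $U\to0$ with $U\in\cU$ lies in $\E_\tee$. In particular $\rho_X$ is a reflection onto $\cV$.
\item $X\in\cU$ if and only if $\Hom(X,V)=0$ for all $V\in\cV$.
\item $\E_\tee$ is stable under homotopy pushouts.
\end{enumerate}
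\end{lemma}
\begin{proof}
(1) Let $e\colon X\to X'$ be such a pushout, and let $V\in\cV$. The map $\Hom(e,V)$ is surjective by the weak universal property.

Let $j_1,j_2\colon X'\to Q$ be the legs of the homotopy pushout of $e$ with itself. By pasting, $j_1$ is a homotopy pushout of $U\to0$ along the zero map $U\to X'$. It is therefore isomorphic to the inclusion $X'\to X'\sqcup\Sigma U$, and $\Hom(j_1,V)$ is injective. If $h_1e=h_2e$, choose $h,h'\colon Q\to V$ restricting to $(h_1,h_2)$ and $(h_1,h_1)$. Then $h=h'$, so $h_1=h_2$.

(2) If the condition holds, then $\Hom(V_X,V_X)=0$ by (1). So $V_X=0$ and $U_X\cong X$. The converse is part of \textsc{tp}1.

(3) Let $f\colon A\to B$ be in $\E_\tee$. Then $\rho_Bf$ is a reflection, so it is isomorphic to $\rho_A$. Push $A\to B\to V_B$ out along any $A\to A'$, obtaining $A'\to B'\to C$. Both $B'\to C$ and $A'\to C$ lie in $\E_\tee$ by (1) and pasting. Hence so does $A'\to B'$.
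\end{proof}

If $\D$ is stable, (2) and its dual give $\Sigma\cU\subseteq\cU$ and $\Sigma^{-1}\cV\subseteq\cV$. So in that case $(\cU,\cV)\mapsto(\cU,\Sigma\cV)$ identifies torsion pairs with $t$-structures.

\begin{definition}
A torsion pair $\tee$ is \emph{effective} if $\E_\tee\cap\M_\tee$ consists of isomorphisms and $(\E_\tee,\M_\tee)$ satisfies \textsc{hf}4. The derivator $\D$ is \emph{homological} if homotopy pullbacks of deflations are deflations, and every morphism of exact sequences that is invertible at both ends is invertible.
\end{definition}

Stable derivators are homological, since all their morphisms are deflations and the five lemma holds for triangles. The factorization in the next proof is the one-step construction of \cite{CHK}.

\begin{lemma}\label{effective}
If $\D$ is homological, every torsion pair is effective.
\end{lemma}
\begin{proof}
A map $f\colon X\to Y$ induces $f'\colon V_X\to V_Y$ with $f'\rho_X=\rho_Yf$. By strongness this square lifts to a morphism of coherent arrows. Taking fibers, we get a morphism of exact sequences. If $f\in\E_\tee\cap\M_\tee$, then $f'\in\E_\tee$ and $U_X\to U_Y$ lies in $\M_\tee$, by 3-for-2. Both are invertible by the Yoneda lemma, so $f$ is invertible.

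For general $f$, let $P$ be the homotopy pullback of $\rho_Y$ and $f'$. Choose $e\colon X\to P$ with components $f$ and $\rho_X$. The map $P\to V_X$ is a deflation with fiber $U_Y$, so it lies in $\E_\tee$ by Lemma~\ref{tp}(1). Hence $e\in\E_\tee$. Finally $f'\in\M_\tee$ by \textsc{tp}1, so its homotopy pullback $P\to Y$ lies in $\M_\tee$.
\end{proof}

\subsection{The Rosetta stone theorem}
As in \cite[Def.~4.7]{LV}, a \emph{derivator torsion theory} (\dtth) is a \dfs\ whose two classes have the 3-for-2 property. It is \emph{normal} if the following condition and its dual hold at every level: whenever $X\xrightarrow{e}T\to0$ is a factorization and $F$ is the fiber of $e$, the map $F\to0$ is in the left class. By Proposition~\ref{restrict}, all these conditions can be checked on the base. We write
\[
0/\E=\{X:(0\to X)\in\E\},\qquad\M/0=\{X:(X\to0)\in\M\}.
\]

\begin{lemma}\label{dtth}
Let $(\E,\M)$ be the restriction of a normal \dtth. Then $\tee=(0/\E,\M/0)$ is a torsion pair, and $(\E,\M)=(\E_\tee,\M_\tee)$.
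\end{lemma}
\begin{proof}
Let $U\in0/\E$ and $V\in\M/0$. Then $U\to0$ lies in $\E$, and lifting against $V\to0$ gives $\Hom(U,V)=0$. Also $\Sigma U\in0/\E$ by \textsc{hf}3. This proves \textsc{tp}1.

Factor $X\to0$ through $T$, and let $F\to X\to T$ be the fiber sequence. The class $\M$ is stable under homotopy pullbacks, by the dual of Proposition~\ref{restrict}. Since $0\to T$ is in $\M$, so is $F\to X$. By normality and 3-for-2, $0\to F$ is in $\E$. By the dual normality condition, the cofiber $C$ of $F\to X$ has $0\to C$ in $\M$. So the comparison map $C\to T$ is in $\M$ by 3-for-2. It is also in $\E$, because $X\to C$ and $X\to T$ are. Hence it is invertible, which proves \textsc{tp}2 with $\rho_X\in\E$.

For $f\colon X\to Y$, the induced map $f'\colon V_X\to V_Y$ lies in $\M$ by \textsc{hf}2. So $f\in\E$ if and only if $f'$ is invertible, that is, if and only if $f\in\E_\tee$. Dually $\M=\M_\tee$.
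\end{proof}

We can now prove Theorem~II in a more precise form.

\begin{theorem}[the pointed Rosetta stone]\label{rosetta}
Let $\D$ be a pointed strong derivator of admissible type. The normal \dtth s on $\D$ correspond bijectively to the effective torsion pairs in $\D(\uno)$. These are all the torsion pairs if $\D$ is homological, and they are the $t$-structures if $\D$ is stable.
\end{theorem}
\begin{proof}
By Lemma~\ref{dtth} and Proposition~\ref{restrict}, the torsion pair of a normal \dtth\ is effective and determines it.

Conversely, let $\tee$ be effective. By Lemma~\ref{tp}(3), $(\E_\tee,\M_\tee)$ is an \hfs. By Theorem~\ref{main} it extends to a \dfs, which is a \dtth. Lemma~\ref{tp}(2) gives $0/\E_\tee=\cU$ and $\M_\tee/0=\cV$. In a factorization $X\to T\to0$ the first map is a reflection onto $\cV$, so its fiber is $U_X$. Together with the dual statement, this is normality. The last sentence follows from Lemma~\ref{effective}.
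\end{proof}

\section{Derivators on which lifting fails}\label{sec:fail}

\subsection{A gluing construction}
Let $\D$ be a strong derivator. A \emph{core} of $\D$ is a full replete sub-prederivator $\mathbb K$ with the following properties:
\begin{itemize}
\item $\mathbb K(\uno)=\D(\uno)$, and $\mathbb K$ is closed under left and right Kan extensions;
\item a diagram on a coproduct lying in $\Dia$ is in $\mathbb K$ if its restrictions to the summands are;
\item a diagram on $\due\times I$ is in $\mathbb K$ if its restrictions to the two copies of $I$ are.
\end{itemize}

\begin{lemma}\label{glue}
Let $\mathbb K\ne\D$ be a core, and put $\mathbb G(I)=\{X\in\D^\due(I):X_0\in\mathbb K(I)\}$. Then $\mathbb G$ is a strong derivator, and some \hfs\ on its base does not extend to a \dfs. If $\D$ is stable, so is $\mathbb G$, and some $t$-structure on its base is not induced by any normal \dtth.
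\end{lemma}
\begin{proof}
The conditions on $\mathbb K$ ensure that $\mathbb G$ inherits the derivator axioms, strongness and, where applicable, stability from $\D^\due$. Its base is $\D(\due)$.

Let $\E$ consist of the maps $w$ with $w_1$ invertible, and let $\M$ consist of the maps that lift to cartesian squares. Axioms \textsc{hf}1--\textsc{hf}3 follow from the properties of (co)cartesian squares, after lifting composable pairs to $\D^\due(\tre)$. The unit from a square to the cartesian square on its cospan gives \textsc{hf}4.

Choose $Y\in\D(I)$ outside $\mathbb K(I)$, and put $X=(\emptyset\to Y)\in\mathbb G(I)$. Suppose that the map from $X$ to the terminal object has an $(\E_I,\M_I)$-factorization through $Z\in\mathbb G(I)$. Then $Y\to Z_1$ and $Z_0\to Z_1$ are pointwise invertible. So $Y\cong Z_0\in\mathbb K(I)$, a contradiction.

In the stable case let $\cU=\{W:W_1=0\}$, and let $\cV$ consist of the invertible arrows. The units $W\to\pt^*W_1$ show that this is a torsion pair. By Lemma~\ref{dtth}, a normal \dtth\ inducing it would give a map $X\to Z$ in $\mathbb G(I)$ that is pointwise a reflection onto $\cV$. Again $Y\cong Z_1\cong Z_0$, which is impossible.
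\end{proof}

\subsection{A stable counterexample}

\begin{proof}[Proof of Theorem III]
The finite EI categories form a category of diagrams. For the fibration axiom, note that some power of any endomorphism of the total category lies in a fiber.

For such an $I$, the category of finite-dimensional complex representations has finite global dimension (see \cite{Lueck}). So its bounded derived categories $\D(I)$ form a strong stable sub-derivator of the derivator of complexes of $\mathbb C$-vector spaces. Evaluation identifies $K_0\D(I)$ with the sum of the character groups of the groups $\operatorname{Aut}(i)$, one for each isomorphism class of objects.

Let $\mathbb K(I)$ consist of the objects whose class in $K_0$ is fixed by complex conjugation. Conjugation is an autoequivalence of $\D$, so it commutes with restrictions and Kan extensions. These functors are exact, hence they preserve $\mathbb K$. An object $X$ is in $\mathbb K$ exactly when the virtual character of $\operatorname{Aut}(i)$ on $H^*(X_i)$ is real for every $i$. The other properties of a core follow from this description. A nontrivial character of the cyclic group of order $3$ is not in $\mathbb K$. Now apply Lemma~\ref{glue}.
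\end{proof}

\subsection{Non-aperiodic domains}
Assume now that $\Dia$ contains no infinite discrete category, and that it contains a category which is not aperiodic. By Lemma~\ref{size}, the members of $\Dia$ have finite hom-sets and finitely many connected components.

\begin{lemma}\label{torsor}
There are a group $G$ of prime order $p$, a category $M\in\Dia$ and a functor $\tau$ from $M$ to $G$-torsors whose classifying map $BM\to BG$ is injective on cohomology.
\end{lemma}
\begin{proof}
Take $I\in\Dia$ not aperiodic. Some finite monoid $I(x,x)$ then contains a subsemigroup $G$ that is a group of prime order, with unit $e$. The category of elements of the functor
\[
y\mapsto\{f\colon x\to y\mid fe=f\}/G
\]
is in $\Dia$. Let $M$ be the sieve of those orbits $fG$ for which $hf=e$ for some $h$. These orbits are free: $fg=f$ implies $g=hfg=hf=e$. So $\tau(fG)=fG$ is a functor to $G$-torsors.

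Let $G^1$ be the monoid obtained by adjoining a new identity to $G$. It maps to the endomorphisms of the object $eG$ of $M$, and the composite with $\tau$ is the projection $G^1\to G$. The comma category of this projection is filtered. So $BG^1\to BG$ is an equivalence by Quillen's Theorem~A, and $BM\to BG$ has a homotopy section.
\end{proof}

The next example is an $\infty$-categorical version of the Isbell envelope \cite{Isbell} of $G$. The core is defined by a cup-length condition, in the manner of Lusternik and Schnirelmann.

\begin{proposition}\label{isbell}
Some strong derivator of type $\Dia$ has a proper core.
\end{proposition}
\begin{proof}
Let $\mathcal S^G$ be the $\infty$-category of functors from $BG$ to spaces. For $Q\in\mathcal S^G$ put $Q^\vee=\operatorname{Map}_G(Q,G)$, on which the abelian group $G$ acts through the target. Let $\mathcal C$ be the comma $\infty$-category of triples $(P,Q,P\to Q^\vee)$, with morphisms covariant in $P$ and contravariant in $Q$.

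Since $(-)^\vee$ takes colimits to limits, the projection $\mathcal C\to\mathcal S^G\times(\mathcal S^G)^\op$ creates limits and colimits. So $\mathcal C$ is bicomplete, and $\D(I)=\operatorname{Ho}(\mathcal C^I)$ is a strong derivator \cite{RV} (see also \cite[Prop.~3.26]{LV}).

A diagram $Z\in\D(I)$ has components $P\colon I\to\mathcal S^G$ and $Q\colon I^\op\to\mathcal S^G$. Consider the homotopy coend
\[
T(Z)=\int^{i\in I}(P_i)_{hG}\times(Q_i)_{hG}.
\]
It maps to $BG$ through the first factor. Fix a non-nilpotent class $c\in H^2(BG;\mathbb F_p)$. Let $\mathbb K(I)$ consist of the $Z$ for which the pullback of $c$ to $T(Z)$ is nilpotent. We check that $\mathbb K$ is a proper core.

\emph{The base.} Let $I=\uno$. If $Q$ is empty, so is $T(Z)$. Otherwise evaluation at a point of $Q$ gives an equivariant map $P\to G$, so $P_{hG}\to BG$ is null. Hence $\mathbb K(\uno)=\D(\uno)$.

\emph{Restrictions and Kan extensions.} Let $u\colon I\to J$. For $Z'\in\D(J)$ there is a canonical map $T(u^*Z')\to T(Z')$ over $BG$. For $Z\in\D(I)$, the components of $u_!Z$ are $u_!P$ and $u_*Q$, where for $Q$ the extension is along $u^\op$. Those of $u_*Z$ are $u_*P$ and $u_!Q$. Homotopy orbits commute with left Kan extensions. The coend formula for $u_!$ and the counit $u^*u_*\to\id$ therefore give maps over $BG$:
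\begin{align*}
T(u_!Z)&\simeq\int^{I}P_{hG}\times(u^*u_*Q)_{hG}\longrightarrow T(Z),\\
T(u_*Z)&\simeq\int^{I}(u^*u_*P)_{hG}\times Q_{hG}\longrightarrow T(Z).
\end{align*}
So $u^*$, $u_!$ and $u_*$ preserve $\mathbb K$.

\emph{Gluing.} The construction $T$ takes disjoint unions of shapes to disjoint unions of spaces, and only finitely many nonempty summands occur in $\Dia$. For $Z\in\D(\due\times I)$, the space $T(Z)$ is the homotopy pushout, over $BG$, of
\[
T(Z_0)\longleftarrow\int^I(P_0)_{hG}\times(Q_1)_{hG}\longrightarrow T(Z_1).
\]
If $c^a$ vanishes on $T(Z_0)$ and $c^b$ vanishes on $T(Z_1)$, then $c^{a+b}$ vanishes on $T(Z)$, by the relative cup product.

\emph{Properness.} Take $M$ and $\tau$ from Lemma~\ref{torsor}, and let $Z=(\tau,\tau^\vee,\tau\to\tau^{\vee\vee})\in\D(M)$. The homotopy orbits of a torsor are contractible. So $T(Z)\to BG$ is the classifying map $BM\to BG$, and $Z\notin\mathbb K(M)$.
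\end{proof}

\begin{proof}[Proof of Theorem I]
If (2) holds, then $\Dia$ is admissible, and (1) follows from Theorem~\ref{main}. If (2) fails, then Proposition~\ref{isbell} and Lemma~\ref{glue} show that (1) fails.
\end{proof}

\begin{remark}\label{der1}
The prederivator $\mathbb K$ above is defined on all small categories, and it has every property of a core except the one concerning infinite coproducts. So if (Der1) is required only for finite coproducts, as in some accounts, Theorem~\ref{main} is false for $\Dia=\cat$.
\end{remark}

\begin{thebibliography}{CHK}
\bibitem[CHK]{CHK} C.~Cassidy, M.~H\'ebert and G.~M.~Kelly, \emph{Reflective subcategories, localizations and factorization systems}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 287--329.
\bibitem[CS]{CS} A.~Costa and B.~Steinberg, \emph{The Sch\"utzenberger category of a semigroup}, Semigroup Forum \textbf{91} (2015).
\bibitem[FL]{FL} D.~Fiorenza and F.~Loregian, \emph{$t$-structures are normal torsion theories}, Appl. Categ. Structures \textbf{24} (2016); arXiv:1408.7003.
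\bibitem[Gr]{Groth} M.~Groth, \emph{Derivators, pointed derivators and stable derivators}, Algebr. Geom. Topol. \textbf{13} (2013), 313--374.
\bibitem[Is]{Isbell} J.~R.~Isbell, \emph{Structure of categories}, Bull. Amer. Math. Soc. \textbf{72} (1966), 619--655.
\bibitem[Lo]{Lor} F.~Loregian, \emph{Localization theory for derivators}, arXiv:1802.08193.
\bibitem[LV]{LV} F.~Loregian and S.~Virili, \emph{Factorization systems on (stable) derivators}, arXiv:1705.08565.
\bibitem[L\"u]{Lueck} W.~L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes in Math. 1408, Springer, 1989.
\bibitem[Ma]{Mary} X.~Mary, \emph{A categorical realization of the (2-)category of monoids via Sch\"utzenberger categories and strict factorization systems}, arXiv:2510.26660.
\bibitem[RV]{RV} E.~Riehl and D.~Verity, \emph{Kan extensions and the calculus of modules for $\infty$-categories}, Algebr. Geom. Topol. \textbf{17} (2017), 189--271.
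\bibitem[RT]{RT} J.~Rosick\'y and W.~Tholen, \emph{Factorization, fibration and torsion}, J. Homotopy Relat. Struct. \textbf{2} (2007), 295--314.
\bibitem[SSV]{SSV} M.~Saor\'in, J.~\v S\v tov\'i\v cek and S.~Virili, \emph{$t$-Structures on stable derivators and Grothendieck hearts}, arXiv:1708.07540.
\bibitem[Sa]{Sato} G.~Sato, \emph{Presentation of finite Reedy categories as localizations of finite direct categories}, arXiv:2502.05096.
\end{thebibliography}

\end{document}
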